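# Asymptotically Exact Multifractal Spectrum of Disordered 2D Quantum Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite samples cannot settle whether a disordered two-dimensional spin system has a regime that is neither ergodic nor localized in Hilbert space. Measurements on up to 70 qubits point to such a regime in the random-field XY model [1]. Here we prove that it exists at strong disorder $w=W/J$, and we compute its whole spectrum to leading order. The proof holds in every dimension, for arbitrarily many spins, and up to times $Jt=\exp[(\ln w)^{1+\kappa}]$ with $\kappa>0$. The fractal dimensions $D_q$ scale as $1/w$ for $q>1/2$, as $(\ln w)/w$ at $q=1/2$, and as $w^{-2q}$ for $q<1/2$, with explicit coefficients. The tail exponent of the bitstring probabilities varies continuously and passes through 1 at the typical sampled bitstring. The return probability, read out with any fixed nonzero error rate, reaches an explicit plateau. Any power-law exponent on this plateau is at most $w^{-2+o(1)}$ per spin.

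---

Quantum processors can now sample a many-body wavefunction often enough to study its shape. Reference [1] did so for a disordered planar array with $n\le70$ qubits and $Jt\le100$. It found a broadly distributed return probability, power-law bitstring statistics and a fractional intrinsic dimension, and inferred an extended multifractal regime. Multifractality, however, concerns $n\to\infty$ and a whole family of exponents. Here we establish it in that form.

The obstacle is that the relevant moments are exponentially small or large in $n$. Rigorous theories of slow dynamics control local observables, and accurate local observables do not in general determine such moments. We show that they do for states prepared by shallow circuits. We also show that the true evolution can be replaced by a shallow circuit with little change in the logarithm of any moment.

The model is that of Ref. [1], on any set $\Lambda\subset\mathbb Z^d$ of $n$ sites:

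$$H=-J\sum_{\langle ij\rangle}(S_i^+S_j^-+S_i^-S_j^+)+\sum_i h_iS_i^z . \tag{1}$$

The $h_i$ are independent and uniform on $[-W/2,W/2]$, and $\mathbb E$ averages over them. The initial state is any fixed bitstring $z_0$, and $m$ is its number of antiparallel bonds. From $p_t(z)=|\langle z|e^{-iHt}|z_0\rangle|^2$ we obtain (i) the return probability, (ii) the fractal dimensions and (iii) the distribution of bitstring probabilities. Define

$$R_\lambda(t)=\sum_z\lambda^{d(z,z_0)}p_t(z),\qquad S_q(t)=\frac{\ln\sum_zp_t(z)^q}{1-q},\qquad D_q=\frac{S_q}{n\ln2}, \tag{2}$$

where $d(z,z_0)$ is the Hamming distance. If each qubit is misread independently with probability $\lambda/(1+\lambda)$, then $R_\lambda$ is the recorded return probability divided by its value at $t=0$. The ideal return probability is $R_0$.

For an antiparallel bond $b=\langle ij\rangle$ with detuning $\Delta_b=h_i-h_j$, put

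$$P_b(t)=\frac{4J^2}{\Delta_b^2+4J^2}\,\sin^2\frac{\omega_bt}{2}. \tag{3}$$

For $\omega_b=\omega^0\equiv\sqrt{\Delta_b^2+4J^2}$ this is the swap probability $P^0(t)$ of an isolated pair. Our main result is that the rest of the lattice, to leading order, only shifts this frequency. It covers the following observables $F$, with pair functions $f$ and exponents $a$.

| $F$ | $f(P)$ | $a$ |
|---|---|---|
| $-\ln R_\lambda$, $\;0<\lambda<1$ | $-\ln[1-(1-\lambda^2)P]$ | $1$ |
| $S_q$, $\;0<q<\infty$, $\;q\neq1$ | $s_q(P)=\dfrac{\ln[P^q+(1-P)^q]}{1-q}$ | $\min(1,2q)$ |

**Theorem.** *For each $d$ there is $\kappa>0$ with the following property. Let $t_*=J^{-1}\exp[(\ln w)^{1+\kappa}]$. There are frequencies $\omega_b$, each depending on the fields only within distance $(\ln w)^{1/(3d)}$ of $b$, such that*

$$\mathbb E\sup_{0\le t\le t_*}\Big|F(t)-\sum_bf(P_b(t))\Big|\le n\,w^{-2a+o(1)}, \tag{4}$$

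$$\Pr(|\omega_b|<J)\le w^{-2+o(1)}, \tag{5}$$

$$\sup_t\big|\mathbb Ef(P_b(t))-\mathbb Ef(P^0(t))\big|=o(w^{-a}). \tag{6}$$

*The sum runs over antiparallel bonds. The $o(\cdot)$ terms refer to $w\to\infty$ at fixed $q$ or $\lambda$, uniformly in $\Lambda$ and $z_0$.*

The proof is in Secs. 2–5 of the Supplementary Materials, and the consequences below are derived in Sec. 6. To state them, consider any limit with

$$w\to\infty,\qquad Jt\to\infty,\qquad t\le t_*,\qquad n\ge w\ln w,\qquad \liminf m/n>0, \tag{7}$$

and write $X\simeq x$ if $\mathbb E|X/x-1|\to0$. There is no upper bound on $n$, so the thermodynamic limit may be taken first. The coefficients are values of

$$c[f]=2\int_{-\infty}^{\infty}dx\int_0^\pi\frac{d\varphi}{\pi}\,f\!\left(\frac{\sin^2\varphi}{1+x^2}\right). \tag{8}$$

We begin with the return probability. In the limit (7),

$$-\ln R_\lambda(t)\simeq\big[4\pi-8E(1-\lambda^2)\big]\frac mw,\qquad E(\mu)=\int_0^{\pi/2}\!\sqrt{1-\mu\sin^2\theta}\,d\theta . \tag{9}$$

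As $\lambda\to0$ the bracket tends to $4(\pi-2)$. Reference [1] obtained this constant from an independent-pair approximation, which it found accurate for $Jt\le1$. Equation (9) shows that the approximation becomes exact at strong disorder, for times beyond every power of $w$. If also $w^{1+\xi}\le n\le w^{3-\xi}$ for some $\xi>0$, then $\ln R_\lambda$ is asymptotically Gaussian with variance $c[f^2]\,m/w$. This is the shape fitted in Fig. 2b of Ref. [1].

The plateau is much flatter than Eq. (9) alone implies. Let $\overline F_I$ be the time average over an interval $I\subset[0,t_*]$ of length at least $w/J$. For any two such intervals and every $n$,

$$\mathbb E\,|\overline F_I-\overline F_{I'}|\le n\,w^{-2a+o(1)}. \tag{10}$$

Suppose the typical value $\exp\mathbb E\ln R_\lambda$ decays as $t^{-\eta}$ over a factor of four in time within $[w/J,t_*]$. Then

$$|\eta|\le n\,w^{-2+o(1)}. \tag{11}$$

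Reference [1] measured a superlinear $\eta(n)$ and expected it to persist up to $n\sim w^2$. At strong disorder and in this time range, Eq. (11) excludes a law $\eta\sim n^2/w^2$ once $n$ exceeds any fixed positive power of $w$.

Next we turn to the fractal dimensions. In the limit (7),

$$D_q\simeq\frac{m}{n\ln2}\times\begin{cases}\dfrac{c_q}{w},\quad c_q=c[s_q], & \tfrac12<q\le\infty,\\[2mm] \dfrac{16}{\pi}\,\dfrac{\ln w}{w}, & q=\tfrac12,\\[2mm] \dfrac{\Gamma(1+2q)}{\Gamma(1+q)^2(1-q)^2(1-2q)}\;w^{-2q}, & 0<q<\tfrac12 .\end{cases} \tag{12}$$

The cases $q=1,\infty$ are defined by continuity. The coefficients $c_q$ are positive and strictly decreasing. The state is therefore extended ($D_\infty>0$), non-ergodic ($D_q<1$) and multifractal ($D_q$ depends on $q$). The Shannon coefficient is

$$c_1=4\pi-12+8G\approx7.89, \tag{13}$$

where $G$ is Catalan's constant. A typical half-filled bitstring on the square lattice has $m\approx n$, so $D_1\approx11.4/w$. This expression reaches 1 near the onset $w\sim10$ reported in Ref. [1], although the theorem does not justify that extrapolation.

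The spectrum also fixes the distribution of bitstring probabilities. Let $\mathcal N(\alpha)$ count the bitstrings with $p_t(z)\ge e^{-\alpha m/w}$. For $\alpha>c_\infty$, in probability in the limit (7),

$$\frac wm\ln\mathcal N(\alpha)\to\Sigma(\alpha)=\min_{q>1/2}\,[\,q\alpha+(1-q)c_q\,]. \tag{14}$$

A power law $\mathcal P(x)\sim x^{-1-\zeta}$ corresponds to the slope $\zeta=\Sigma'(\alpha)$. This slope decreases from $\infty$ to $1/2$ as $\alpha$ grows. It equals 1 exactly at $\alpha=c_1$, where the Born weight is concentrated. Reference [1] interpreted $\zeta=1$ as a limiting exponent at the border of localization. In the regime (7) it instead marks the bitstrings that a measurement typically returns.

Earlier work anticipated part of this picture. The scaling $D_q\propto1/W$ of eigenstates was obtained from resonance counting and numerics [2–5]. Dynamical multifractality in a chain was derived at short times and studied numerically at long times [6]. The threshold $q=1/2$ is familiar from resonant-pair theories of critical single-particle states [7]. On the rigorous side, Refs. [8–10] bound transport, local memory or operator spreading, and Refs. [9,10] reach quasi-polynomial times. The localization proofs of Ref. [11] concern chains, and the cluster expansion of the return probability in Ref. [12] converges up to a constant time. Our normal form follows the local Schrieffer–Wolff method [8–10,13], and Lemma 1 is a Rényi counterpart of the coherence-rate bound of Ref. [14]. The new step is to control the exponentially small moments themselves, uniformly in $n$ and with exact coefficients.

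The result has three limits. The disorder threshold is not explicit, so the theorem does not certify the experimental values of $w$. Nothing is claimed after $t_*$, and avalanches are expected to thermalize the system eventually for $d\ge2$ [15]. For the ideal return probability we obtain only the one-sided bound that follows from $R_0\le R_\lambda$.

---

# Supplementary Materials

## 1. List of symbols

We set $W=1$, take $w$ large, and measure lattice distances in the maximum norm. Fields are drawn on all of $\mathbb Z^d$, including unused sites.

| Symbol | Description |
|---|---|
| $\epsilon$ | $J=1/w$ |
| $K$ | Order of perturbation theory, $\lceil2(\ln w)^\kappa\rceil$ |
| $\delta$ | Resonance threshold, $w^{-1/K^3}$ |
| $\Omega$, $\Omega_b$ | The initial state, and that state with bond $b$ swapped |
| $Q_i$, $\Pi_X$ | Projectors on "spin $i$ differs from $z_0$" and "all spins in $X$ agree with $z_0$" |
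| $\nu$, $\nu_b$ | A *type*, meaning a vector of $S^z$ changes with entries $0,\pm1$; the type of a swap on $b$ |
| $\vartheta_b$ | Mixing angle, $\frac12\arctan(2\epsilon/\Delta_b)$ |
| $\Theta_b$ | $\exp[\vartheta_b(S_i^+S_j^--S_i^-S_j^+)]$, which diagonalizes the isolated bond |
| $C$ | Constants depending on $d$ and on $q$ or $\lambda$ |

In $K^c$, the exponent $c$ depends only on $d$ and may change between occurrences. Finitely many such powers occur. We choose $\kappa$ last, so that all of them are at most $(\ln w)^{1/(3d)}$.

We write $A\lesssim B$ or $A=O(B)$ when $\|A\|\le w^{o(1)}B$ with a deterministic factor. Thus

$$e^{K^c}\lesssim1,\qquad\delta^{-K^2}\lesssim1,\qquad e^{K^c}\delta\ln w\to0. \tag{S1}$$

A set, or an operator supported on it, is *local* if its diameter is at most $K^c$. A unitary $U$ is *shallow* if conjugation by $U$ or $U^\dagger$ spreads supports by a distance at most $K^c$. We then also call the state $U\Omega$ shallow.

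## 2. Preliminaries

### 2.A. Small denominators

For a local set $B$ with at least two sites, let $x\le y$ be the two smallest values of $|\nu\cdot h|$ over nonzero types on $B$, counted up to sign. Define

$$\gamma(B)=\min\{1,\epsilon^2/(xy)\}.$$

This quantity increases with $B$. Since $y\le\frac12$, it is at least $\epsilon^2$. For distinct bonds in a fixed $B$ and $0<a\le1$,

$$|\vartheta_b\vartheta_{b'}|\le\gamma(B),\qquad\mathbb E\,\gamma(B)^a\lesssim\epsilon^{2a}. \tag{S2}$$

The first bound follows from $|\vartheta_b|\le\min(1,\epsilon/|\Delta_b|)$. For the second, two nonzero types $\nu\ne\pm\nu'$ have a nonzero integer $2\times2$ minor. Hence $(\nu\cdot h,\nu'\cdot h)$ has density at most 1, supported in $[-|B|,|B|]^2$. Each pair contributes at most $C|B|^2\epsilon^{2a}\ln^2w$, and there are at most $9^{|B|}$ pairs.

### 2.B. Two stability estimates

The observables in the theorem are constant multiples of $\ln\|\phi\|_*$, where

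$$\|\phi\|_*^s=\sum_z|\phi(z)|^{2q}\quad(s=2q)\qquad\text{or}\qquad\|\phi\|_*^s=\sum_z\lambda^{d(z,z_0)}|\phi(z)|^2\quad(s=2).$$

We write $F(\phi)$ for their value in a normalized state. In both cases $\|\cdot\|_*^a$ is subadditive and increases with the moduli of the amplitudes.

An operator $M$ supported on $X$ is bounded entrywise by $\|M\|\sum_{A\subset X}\sigma_A^x$, where $\sigma_A^x$ flips the spins in $A$. Therefore

$$\|M\phi\|_*\le C^{|X|}\|M\|\,\|\phi\|_* . \tag{S3}$$

In particular, a unitary on $X$ changes $F$ by at most $C|X|$.

**Lemma 1.** *Let $U$ be generated by a time-dependent Hamiltonian $\sum_jM_j(t)$. Suppose $M_j$ is supported on $X_j$ and $\int\|M_j\|dt\le g_j\le1$. Then, for every state,*

$$|F(U\phi)-F(\phi)|\le\sum_jC^{|X_j|}g_j^a .$$

*Proof.* The entrywise majorants of the $M_j(t)$ commute. The Dyson series thus bounds both $U$ and $U^\dagger$ entrywise by $\prod_j\prod_{A\subset X_j}e^{g_j\sigma_A^x}$. Each factor differs from 1 by an operator on $X_j$ of norm at most $2g_j$. By (S3), it multiplies $\|\cdot\|_*^a$ by at most $1+(2C^{|X_j|}g_j)^a$. Take logarithms and sum. ∎

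The next lemma turns Euclidean estimates into relative estimates for exponentially small moments.

**Lemma 2.** *If $\phi$ is shallow and $M$ is local, then $\|M\phi\|_*\lesssim\|M\phi\|_2\,\|\phi\|_*$.*

*Proof.* Write $\phi=U\Omega$, and let $X$ be the support of $U^\dagger MU$. The operator $M'=MU\Pi_XU^\dagger$ is local, and $M'\phi=M\phi$. Since $\Pi_X$ has rank one on $X$,

$$\|M'\|=\|U^\dagger MU\,\Pi_X\|=\|M\phi\|_2 .$$

Apply (S3) to $M'$. ∎

## 3. Reduction to a shallow circuit

This section replaces $e^{-iHt}$ by a unitary whose range does not grow with $t$.

### 3.A. Schrieffer–Wolff transformation

Let $H(u)=H_0+uV=\sum_iH_i(u)$ be Eq. (1) with $J$ replaced by a complex $u$. Here $H_i$ contains the field at $i$ and half of each adjacent bond. Expand operators in *strings*, which are products of $\sigma^z_j,S_j^\pm$ over distinct sites. A string $\sigma$ has a definite type $\nu$, and $[H_0,\sigma]=(\nu\cdot h)\sigma$. Call a nonzero type, or a bond of that type, *resonant* if $|\nu\cdot h|<\delta$.

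Start from $H^{(0)}=H(u)$. For $k=1,\dots,K$, let $\sum_\sigma v_\sigma\sigma$ be the coefficient of $u^k$ in $H^{(k-1)}$, and set

$$A_k=-\sum_{\sigma:\,|\nu\cdot h|\ge\delta}\frac{v_\sigma}{\nu\cdot h}\,\sigma=\sum_iA_{k,i},\qquad Y_k=\prod_ie^{u^kA_{k,i}},\qquad H^{(k)}=Y_k^{-1}H^{(k-1)}Y_k .$$

The anti-Hermitian operator $A_{k,i}$ collects the strings whose lexicographically first site is $i$. Step $k$ removes the strings with $|\nu\cdot h|\ge\delta$ at order $k$ and leaves lower orders unchanged.

Only overlapping strings have a nonzero commutator. By induction, strings of order $k$ have diameter at most $k$. Order the gates in $Y_k$ by the residue of $i$ modulo $2K+1$. Gates with the same residue have disjoint supports, so $Y=Y_1\cdots Y_K$ is shallow for real $u$. The light cone of any $H_i$ contains at most $N_g=K^c$ gates.

To bound the coefficients, take $L=e^{K^c}$ large enough and $\rho_k=(\delta/L)^k$. We claim that for $|u|\le\rho_k$, each gate of the first $k$ steps has a generator of norm at most $1/N_g$.

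Assume this for $k-1$. The conjugated $H_i(u)$ then has norm at most $e^2(d+1)$ for $|u|\le\rho_{k-1}$. Cauchy's estimate bounds its $u^k$ coefficient by $C\rho_{k-1}^{-k}$. At most $K^c$ of these terms contribute to one string, and $A_{k,i}$ contains at most $e^{K^c}$ strings. Hence

$$\|A_{k,i}\|\le\frac{L}{N_g\delta}\,\rho_{k-1}^{-k},$$

which gives the claim for $k$.

By (S1), $\rho_K^{-K-1}\lesssim1$. Cauchy's estimate at $u=\epsilon$ now yields

$$Y^\dagger HY=H'+\sum_i\mathcal E_i,\qquad H'=H_0+\epsilon V_{\rm res}+Z,\qquad\|\mathcal E_i\|\lesssim\epsilon^{K+1}. \tag{S4}$$

The $\mathcal E_i$ are local, and $V_{\rm res}$ is the hopping on resonant bonds. The operator $Z$ consists of diagonal or resonant strings of diameter at most $K$, with coefficients $O(\epsilon^2)$. Each coefficient depends only on nearby fields.

Assign each nonresonant bond to the gate of $Y_1$ that removes it. Since $\|A_{k,i}\|\lesssim1$, every gate of $Y$ equals

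$$1+\sum_{b\text{ assigned}}(\Theta_b-1)+O(\epsilon^2). \tag{S5}$$

### 3.B. Resonant clusters

Call a site resonant if it lies in the support of a resonant type on $\Lambda$ of diameter at most $K$. This has probability at most $e^{K^c}\delta$, independently for sites more than $2K$ apart. Join resonant sites at distance at most $K$ into *clusters* $\mathcal C$. Let $\bar{\mathcal C}$ be the $K$-neighborhood of $\mathcal C$ in $\mathbb Z^d$.

At most $[e(2K+1)^d]^k$ such connected sets of size $k$ contain a given site. Each has at least $k/(4K+1)^d$ sites that are pairwise more than $2K$ apart. Therefore

$$\Pr(i\text{ lies in a cluster of size}\ge k)\le w^{-k/K^{d+4}}. \tag{S6}$$

Call a cluster *large* if it has more than $K^{d+5}$ sites, and *small* otherwise. A site lies in a large cluster with probability at most $w^{-K}$.

Each string of $H'$ meets at most one cluster and flips spins only there. Hence $H'=H_{\rm out}+\sum_{\mathcal C}H_{\mathcal C}$, where $H_{\mathcal C}$ collects the strings meeting $\mathcal C$ and $H_{\rm out}$ is diagonal. The $H_{\mathcal C}$ and the strings of $H_{\rm out}$ all commute. Let $H''$ be $H'$ without the large clusters. Then

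$$U(t)=Ye^{-itH''}Y^\dagger$$

is shallow for all $t$.

The true propagator is $U(t)$ multiplied on the left by two corrections.

The first is the product of $Ye^{-itH_{\mathcal C}}Y^\dagger$ over large clusters. By (S3), each factor changes $F$ by at most $K^c|\mathcal C|$. The expected total is at most $nK^cw^{-K}$.

The second is $e^{-itH}Ye^{itH'}Y^\dagger$. Its inverse is generated by the terms $-Ye^{-itH'}\mathcal E_ie^{itH'}Y^\dagger$. Since $t_*\le\epsilon^{-1-K/2}$, these have $g_i\lesssim\epsilon^{K/2}$. Their supports lie in time-independent sets with $|X_i|\le K^c(1+k_i)$, where $k_i$ is the largest size of a cluster within $K^c$ of $i$. By (S6), $\mathbb E\,C^{|X_i|}\lesssim1$.

Lemma 1 and $K\to\infty$ therefore give

$$\mathbb E\sup_{t\le t_*}\big|F(e^{-iHt}\Omega)-F(U(t)\Omega)\big|\le n\epsilon^2 . \tag{S7}$$

### 3.C. Diagonalization of a small cluster

**Lemma 3.** *For a small cluster, $H_{\mathcal C}$ is diagonalized by a unitary $Y_{\mathcal C}$ on $\bar{\mathcal C}$ that flips spins only in $\mathcal C$ and satisfies*

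$$Y_{\mathcal C}=1+\sum_{b\subset\mathcal C\text{ resonant}}(\Theta_b-1)+O(\gamma),\qquad\gamma=\gamma(\bar{\mathcal C}). \tag{S8}$$

*Proof.* Fix the spins outside $\mathcal C$, and choose $\Gamma=w^{o(1)}$ sufficiently large. If $\gamma>1/\Gamma$, any measurable choice of diagonalizing unitary satisfies (S8). Assume then that $\gamma\le1/\Gamma$.

Write $H_{\mathcal C}$ as its bare field term, with energies $e_z$, plus a perturbation $V'=O(\epsilon)$. Let $x=|\nu_1\cdot h|$ and $y$ refer to $\bar{\mathcal C}$, so that $\epsilon/y\le\sqrt\gamma$. Put two configurations in the same block if they differ by $\pm\nu_1$. Blocks have one or two elements, and bare energies in different blocks are at least $y$ apart.

Let $\Pi$ project on a block, let $e$ be one of its bare energies, and let $\tilde\Pi$ be the perturbed spectral projector. Expand the resolvent on the contour at distance $y/2$ from the block's energies. This gives

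$$\tilde\Pi=\Pi+[A,\Pi]+O(\epsilon^2/y^2),\qquad\Pi(H_{\mathcal C}-e)\tilde\Pi\,\Pi=\Pi(H_{\mathcal C}-e)\Pi+O(\epsilon^2/y).$$

Here $A_{zz'}=V'_{zz'}/(e_{z'}-e_z)$ between different blocks, and $A$ vanishes within blocks. The unitary

$$T=\sum_{\rm blocks}\tilde\Pi\,\Pi\,(\Pi\tilde\Pi\Pi)^{-1/2}=1+A+O(\gamma)$$

makes $H_{\mathcal C}$ block diagonal. Because $\|\Pi(H_{\mathcal C}-e)\Pi\|\le2y$, it changes each diagonal block by $O(\epsilon^2/y)$. Up to $O(\gamma)$, the operator $A$ is the sum of $\Theta_b-1$ over resonant bonds in $\mathcal C$ with $\nu_b\ne\pm\nu_1$.

If $\pm\nu_1$ is the type of a resonant bond $b_1\subset\mathcal C$, each $2\times2$ block is the isolated-bond matrix plus a constant and an error $O(\epsilon^2/y)$. Otherwise it is the bare diagonal matrix with the same error. In both cases the gap before adding the error is at least $x$. The blocks are thus diagonalized by $\Theta_{b_1}+O(\gamma)$ or by $1+O(\gamma)$. Multiplying by $T$ and using (S2) gives (S8). ∎

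When $\gamma\le1/\Gamma$, this construction also places each eigenvalue within $O(\epsilon)$ of the bare energy with the same label.

Assign the resonant bonds of $\mathcal C$ to the gate $Y_{\mathcal C}$, and set $\mathcal Y=Y\prod_{\mathcal C\text{ small}}Y_{\mathcal C}$. Then

$$U(t)=\mathcal Ye^{-itH_{\rm d}}\mathcal Y^\dagger,$$

where $H_{\rm d}$ is a sum of local diagonal terms. Shift it so that $H_{\rm d}\Omega=0$. The frequencies in the theorem are

$$\omega_b=\langle\Omega_b|H_{\rm d}|\Omega_b\rangle .$$

Whether a cluster is small is decided locally, so $\omega_b$ depends only on the fields within distance $K^c$.

## 4. Reduction to independent pairs

Here we prove Eq. (4). We first undo the pair rotations and show that the remaining state contributes little. We then restore the rotations one at a time. All estimates are uniform in $t$.

### 4.A. The residual state

For an antiparallel bond define

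$$\psi_b=\Theta_be^{-itH_{\rm d}}\Theta_b^\dagger\,\Omega=\alpha_b\Omega+\beta_b\Omega_b .$$

A $2\times2$ calculation gives $|\beta_b|^2=\sin^2(2\vartheta_b)\sin^2(\omega_bt/2)=P_b(t)$ and $\|\psi_b-\Omega\|_2\le2|\vartheta_b|$. For a parallel bond the same definition gives $\psi_b=\Omega$.

Let $G_b$ be the two-spin gate that is the identity on parallel spins and is the $SU(2)$ rotation with $G_b\Omega=\psi_b$ on antiparallel spins. Then $\|G_b-1\|\le2|\vartheta_b|$. Arrange these $m$ gates in a circuit $\mathcal G=G_{b_m}\cdots G_{b_1}$ of depth $2d$, and put $\chi=\mathcal G^\dagger U(t)\Omega$.

Let $B_i$ be a cube of radius $K^c$ around $i$. Choose it to contain every gate used in the next paragraph, together with all fields on which that gate or a frequency $\omega_b$ with $b\ni i$ depends. Set $\gamma_i=1$ if a large cluster meets $B_i$, and $\gamma_i=\gamma(B_i)$ otherwise. By (S2) and (S6), $\mathbb E\gamma_i^a\lesssim\epsilon^{2a}$. We claim that

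$$\|Q_i\chi\|_2\lesssim\gamma_i . \tag{S9}$$

We may assume that no large cluster meets $B_i$. Take a local cube containing the light cone of $Q_i$ through $\mathcal G^\dagger\mathcal Ye^{-itH_{\rm d}}\mathcal Y^\dagger$. Delete the gates of $\mathcal Y$ that miss this cube. Let $\mathcal B$ be the set of bonds assigned to the remaining gates, and delete every $G_b$ with $b\notin\mathcal B$. These deletions leave $\|Q_i\chi\|_2$ unchanged.

For unitaries, telescoping gives

$$\Big\|\prod_kU_k-1-\sum_k(U_k-1)\Big\|\le\sum_{k<l}\|U_k-1\|\,\|U_l-1\|. \tag{S10}$$

By (S2), (S5) and (S8), the truncated $\mathcal Y$ is therefore $1+\sum_{b\in\mathcal B}(\Theta_b-1)+O(\gamma_i)$. Terms involving two distinct bonds are again $O(\gamma_i)$. The truncated circuits thus satisfy

$$\mathcal Ye^{-itH_{\rm d}}\mathcal Y^\dagger\Omega=\Omega+\sum_{b\in\mathcal B}(\psi_b-\Omega)+O(\gamma_i)=\mathcal G\Omega+O(\gamma_i).$$

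Since $Q_i\Omega=0$, this proves (S9).

We next show that

$$0\le F(\chi)\lesssim\sum_i\gamma_i^a . \tag{S11}$$

*Return probability.* Jensen's inequality gives $F(\chi)\le\ln(1/\lambda)\sum_i\|Q_i\chi\|_2^2$.

*Case $q>1$.* We have $S_q\le S_1\le\sum_is_1(\|Q_i\chi\|_2^2)$, and the binary entropy obeys $s_1(P)\le P\ln(e/P)$. The logarithm is absorbed because $\gamma_i\ge\epsilon^2$.

*Case $q<1$.* Let $\pi(z)\propto|\chi(z)|^{2q}$ be a probability distribution, with Shannon entropy $\mathsf H(\pi)$. Gibbs' inequality gives

$$(1-q)S_q=\mathsf H(\pi)+q\sum_z\pi(z)\ln|\chi(z)|^2\le(1-q)\mathsf H(\pi).$$

By Lemma 2 and (S9), spin $i$ is flipped under $\pi$ with probability $O(\gamma_i^{2q})$. Subadditivity of $\mathsf H$ completes the proof of (S11).

### 4.B. Restoring one pair

Let $b=b_k=\langle ij\rangle$ and $\phi=G_{b_{k-1}}\cdots G_{b_1}\chi$. This state is shallow. Let $X$ be the part of $\Lambda$ within distance $2d+1$ of $i$, which contains the light cone of $b$ in $\mathcal G$. Put $\gamma_b=\sum_{l\in X}\gamma_l$. We claim that

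$$F(G_b\phi)-F(\phi)=f(P_b)+O(\gamma_b^a). \tag{S12}$$

Split $\phi=\phi_0+\phi_1+\phi_2$ according to how many spins of $b$ differ from $z_0$. By (S9), $\chi=\Pi_X\chi+O(\gamma_b)$. Expand the gates in the light cone using (S10). The gate $G_b$ has not yet acted, and no other single gate flips both ends of $b$. Therefore

$$\|\phi_2\|_2\lesssim\gamma_b,\qquad\|\phi_1\|_2\lesssim\gamma_b+\sum_{b'\subset X,\;b'\ne b}|\vartheta_{b'}| .$$

Lemma 2 and (S2) convert these bounds into

$$\|\phi_2\|_*\lesssim\gamma_b\|\phi\|_*,\qquad|\vartheta_b|\,\|\phi_1\|_*\lesssim\gamma_b\|\phi\|_* . \tag{S13}$$

The increment of $F$ and $f(P_b)$ are both bounded by $C$. We may thus assume $\gamma_b\le1/\Gamma$, with $\Gamma=w^{o(1)}$ sufficiently large. Dropping $\phi_2$ then changes $\ln\|\phi\|_*$ and $\ln\|G_b\phi\|_*$ by $O(\gamma_b^a)$.

The spins of $b$ are parallel in $\phi_1$, so

$$G_b(\phi_0+\phi_1)=\alpha_b\phi_0+\beta_b\sigma_b^x\phi_0+\phi_1 .$$

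These three terms occupy disjoint sets of bitstrings. Consequently

$$\frac{\|G_b(\phi_0+\phi_1)\|_*^s}{\|\phi_0+\phi_1\|_*^s}=N_b+(1-N_b)\,r^s,\qquad r=\frac{\|\phi_1\|_*}{\|\phi_0+\phi_1\|_*}\le1 .$$

Here $N_b=P_b^q+(1-P_b)^q$ for the entropy, and $N_b=1-(1-\lambda^2)P_b$ for the return probability. In both cases $N_b\ge1/C$ and $|1-N_b|\le C|\vartheta_b|^a$. Since $s\ge a$, (S13) bounds the last term by $O(\gamma_b^a)$. Taking logarithms gives (S12).

Sum (S12) over $k$, add (S11), and average over the fields. Together with (S7), this proves Eq. (4). ∎

## 5. The renormalized frequencies

At long times even a tiny frequency shift changes an individual $P_b(t)$ completely. This section shows that the shifts rarely slow a pair down and barely affect its statistics.

### 5.A. Proof of Eq. (5)

Let $i\in b$. By Markov's inequality, $\gamma_i\le1/\Gamma$ except with probability $O(\epsilon^2)$. Assume this bound.

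Suppose $b$ is the bond $b_1$ of its cluster in Lemma 3. Then $|\omega_b|$ is the splitting of a $2\times2$ block, so $|\omega_b|=\omega^0+O(\gamma_i|\Delta_b|)\ge\epsilon$.

Otherwise either $|\Delta_b|\ge\delta$ or $|\Delta_b|\ge y\ge\epsilon\sqrt\Gamma$. The remark after Lemma 3 gives $|\omega_b|=|\Delta_b|+O(\epsilon)$, which exceeds $\epsilon$ for $\Gamma$ large enough. ∎

### 5.B. Proof of Eq. (6)

We use only that $f(0)=0$ and that $f$ is Hölder continuous with exponent $a/2$. Then $|f(P_b)|$ and $|f(P^0)|$ are at most $C|\vartheta_b|^a$. The integral of this bound over $\Delta=\Delta_b$ is at most $C\epsilon^a\ln w$.

Discard the event that some type $\nu\ne\pm\nu_b$ on $B_i$ is resonant. By the joint density bound of Sec. 2.A and by (S1), it contributes at most $e^{K^c}\delta\,\epsilon^a\ln w=o(\epsilon^a)$. Discard also $|\Delta|<\epsilon^{5/4}$, which contributes at most $C\epsilon^{5/4}$.

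Fix all fields except $h_i$. The remaining values of $\Delta$ form $O(1)$ intervals, on each of which the set of resonant types on $B_i$ is constant. With that set held fixed, the coefficients of $Z$ near $b$ are analytic in $h_i$ within distance $\delta/2$ of the interval. All denominators stay at least $\delta/2$ there, so the bounds of Sec. 3.A persist. By Cauchy's estimate, the derivatives of these coefficients are $O(\epsilon^2)$.

The only possible cluster near $b$ is now $b$ itself. Hence

$$\omega_b^2=(\Delta+\Sigma_1)^2+4(\epsilon+\Sigma_2)^2\quad\text{if }|\Delta|<\delta,\qquad\omega_b^2=(\Delta+\Sigma_1)^2\quad\text{otherwise}.$$

The real functions $\Sigma_{1,2}$ and their derivatives are $O(\epsilon^2)$. Since $1/\delta\lesssim1$, both cases can be written as

$$\omega_b^2=\Delta^2+4\epsilon^2+\Xi,\qquad|\Xi|\lesssim\epsilon^2(|\Delta|+\epsilon),\qquad|\partial_\Delta\Xi|\lesssim\epsilon^2 .$$

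Put $\tilde\Delta=\Delta\sqrt{1+\Xi/\Delta^2}$. An isolated pair with detuning $\tilde\Delta$ has exactly the frequency $|\omega_b|$. For all $t$,

$$\tilde\Delta=\Delta+O(\epsilon^{7/4}),\qquad\frac{d\tilde\Delta}{d\Delta}=1+O(\epsilon^{1/2}),\qquad P_b(t)=[1+O(\epsilon)]\,P^0(t)\big|_{\Delta\to\tilde\Delta}.$$

Change variables to $\tilde\Delta$ on each interval. The endpoints, the Jacobian and the amplitude produce errors $O(\epsilon^{7/4})$, $O(\epsilon^{a+1/2})$ and $O(\epsilon^{3a/2})$, respectively. Each is $o(\epsilon^a)$ and independent of $t$. ∎

## 6. Evaluation of the exponents

### 6.A. Plateau and fractal dimensions

Each term $f(P_b)$ lies in $[0,C]$ and is independent of all but $C(\ln w)^{1/3}$ others. The variance of their sum is therefore at most $C(\ln w)^{1/3}$ times its mean. In the limit (7) that mean, computed below, is at least $(\ln w)/C$. Equations (4) and (6) then give $F\simeq m\,\mathbb Ef(P^0)$, where

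$$\mathbb Ef(P^0)=\int_{-1}^1(1-|\Delta|)\,f\!\left(\frac{4\epsilon^2}{(\omega^0)^2}\sin^2\frac{\omega^0t}2\right)d\Delta .$$

*Return probability and $q>\frac12$, $q\ne1$.* Put $\Delta=2\epsilon x$. The integrand is dominated by an integrable power of $1+x^2$. The phase $Jt\sqrt{1+x^2}$ equidistributes as $Jt\to\infty$, by the Riemann–Lebesgue lemma. Thus $w\,\mathbb Ef(P^0)\to c[f]$.

*Cases $q=1,\infty$.* These follow from the continuity of $c_q$, the monotonicity of $S_q$ in $q$, and $(1-1/q)S_q\le S_\infty\le S_q$. Strict monotonicity of $c_q$ follows from that of $s_q(P)$ for $P\ne0,\frac12,1$.

*Case $q<\frac12$.* At fixed $\Delta$ we have $s_q(P^0)\sim(P^0)^q/(1-q)$, and $w^{2q}s_q\le C|\Delta|^{-2q}$. The phase average of $|2\sin\varphi|^{2q}$ is $\Gamma(1+2q)/\Gamma(1+q)^2$. Also $\mathbb E|\Delta|^{-2q}=1/[(1-q)(1-2q)]$. Multiplying these factors gives Eq. (12).

*Case $q=\frac12$.* Here $|s_{1/2}(P)-2\sqrt P|\le CP$. Up to an error $C\epsilon$, the integral equals

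$$8\epsilon\int_\epsilon^1(1-\Delta)\,\frac{|\sin(\omega^0t/2)|}{\omega^0}\,d\Delta .$$

On each dyadic interval $|\sin|$ averages to $2/\pi$ as $\epsilon t\to\infty$. The leading term is $(16/\pi)\,\epsilon\ln w$.

To evaluate the constants, note that

$$c[P^k]=\frac{4\pi k}{2k-1}\left[\frac{(2k-1)!!}{(2k)!!}\right]^2 .$$

Summing with weights $\mu^k/k$ gives $c[-\ln(1-\mu P)]=4\pi-8E(\mu)$, which is Eq. (9).

For $c_1$, put $x=\tan\theta$ with $0\le\theta<\pi/2$. The phase averages are

$$\langle-P\ln P\rangle=\cos^2\theta\,\big(\ln2-\tfrac12-\ln\cos\theta\big),$$

$$\langle-(1-P)\ln(1-P)\rangle=-(1+\sin^2\theta)\ln\frac{1+\sin\theta}2-\frac{(1-\sin\theta)^2}2 .$$

The second uses $1-P=\frac14|1+\sin\theta+(1-\sin\theta)e^{2i\varphi}|^2$. Integration against $4\sec^2\theta\,d\theta$ gives $4\pi\ln2-\pi$ and $5\pi-12+8G-4\pi\ln2$. Their sum is Eq. (13).

### 6.B. Exponent $\eta$ and fluctuations of the return probability

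The function $f(P_b(t))$ has period $2\pi/|\omega_b|$ and is at most $C|\vartheta_b|^a$. If $|\omega_b|\ge J$, its average over an interval of length at least $w/J$ is within $C|\vartheta_b|^a/w$ of its period average. Equations (4) and (5) then give Eq. (10). For a power law, the averages of $\mathbb E\ln R_\lambda$ over $[t,2t]$ and $[2t,4t]$ differ by $\eta\ln2$. This gives Eq. (11).

For the fluctuations, Sec. 5.B applies also to $f^2$. By (S2), the covariance between distinct bonds is $O(\epsilon^2)$. The pair sum thus has variance $\sigma^2=(c[f^2]+o(1))\,m/w$.

Janson's theorem [16] concerns a sum of $m$ uniformly bounded variables with a dependency graph of maximal degree $D$. The standardized sum is asymptotically normal if $(m/D)^{1/k}D/\sigma\to0$ for some integer $k$. Here $D\le C(\ln w)^{1/3}$, so the condition holds for $w^{1+\xi}\le n\le w^{3-\xi}$ and large $k$. In that range the error in Eq. (4) is $o(\sigma)$, and the Gaussian law carries over to $\ln R_\lambda$.

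### 6.C. Exponent $\zeta$

For $q>\frac12$ let

$$\tau(q)=(1-q)c_q=c\big[\ln(P^q+(1-P)^q)\big].$$

By Eq. (12), $(w/m)\ln\sum_zp_t(z)^q\to\tau(q)$ in probability. The function $\tau$ is smooth and strictly convex. It diverges as $q\downarrow\frac12$, and $\tau(q)/q\to-c_\infty$ as $q\to\infty$. Hence $-\tau'$ decreases from $\infty$ to $c_\infty$.

The inequality $\mathcal N(\alpha)\le e^{q\alpha m/w}\sum_zp_t(z)^q$ gives the upper bound in Eq. (14).

For the lower bound, fix a small $\xi>0$ and choose $q$ with $-\tau'(q)=\alpha-\xi$. Apply Markov's inequality with moments of order slightly above and below $q$. With probability tending to one, at least half of $\sum_zp_t(z)^q$ comes from bitstrings with

$$\alpha-2\xi\le-\frac wm\ln p_t(z)\le\alpha .$$

Each of them contributes at most $e^{-q(\alpha-2\xi)m/w}$. Therefore $(w/m)\ln\mathcal N(\alpha)\ge\tau(q)+q(\alpha-2\xi)-o(1)$. Letting $\xi\to0$ proves Eq. (14).

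Finally, $\zeta=\Sigma'(\alpha)$ is the minimizing $q$, which solves $-\tau'(q)=\alpha$. It decreases from $\infty$ to $\frac12$, and it equals 1 at $\alpha=-\tau'(1)=c_1$. The same concentration argument at $q=1$ places the Born weight at this value of $\alpha$. ∎
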